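\documentclass{amsart}
\usepackage{amssymb}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\calA}{\mathcal A}
\newcommand{\calO}{\mathcal O}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\vol}{vol}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\title{On finite subgroups of the Siegel modular group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an asymptotic formula, with an error term of the correct size, for the number of conjugacy classes of finite subgroups of $\Sp_{2g}(\Z)$ as $g\to\infty$. Almost all of these subgroups are cyclic of order four and maximal. We deduce asymptotic formulas for the number of conjugacy classes of torsion elements, and for the number of irreducible components of the singular locus of $\calA_g$.
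\end{abstract}

\maketitle

\section{Introduction}

Let $g$ be a positive integer, and let $f(g)$ be the number of conjugacy classes of finite subgroups of $\Sp_{2g}(\Z)$. This number is finite by reduction theory \cite[Theorem 4.3]{PR}. Our aim is to find its asymptotic behavior as $g$ grows.

Write $\calA_g$ for the coarse moduli space of principally polarized complex abelian varieties of dimension $g$. The finite subgroups of $\Sp_{2g}(\Z)$ are the groups of automorphisms of such varieties, acting on homology. For $g\ge 3$, a point of $\calA_g$ is singular exactly when its automorphism group is larger than $\{\pm1\}$ \cite{Oort}. Counting finite subgroups is therefore closely tied to counting the components of the singular locus.

The case $g=2$ goes back to Gottschling \cite{Got}. Sjerve and Yang \cite{SY} counted the classes of elements of odd prime order $p$ in $\Sp_{p-1}(\Z)$, and Busch \cite{Bus} extended their formula to $S$-integers. Balasubramanian, Murty and Shankhadhar \cite{BMS} studied the growth of the set of orders of torsion elements. Kirschmer \cite{Kir} classified the maximal finite subgroups over $\Q$ for $2g\le 22$. Components and isolated points of the singular locus were investigated by Gonz\'alez-Aguilera, Mu\~noz-Porras and Zamora \cite{GMZ1,GMZ2}. As far as we know, not even the order of magnitude of $\log f(g)$ has been determined before.

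We first describe the subgroups that give the main term. Let $\psi$ be the standard alternating form on $\Z^{2g}$. Call a subgroup \emph{Gaussian} if it is generated by an element $J$ with $J^2=-1$ and $\psi(x,Jx)>0$ for all $x\neq0$. Conjugacy classes of Gaussian subgroups correspond to isometry classes of positive definite unimodular hermitian $\Z[i]$-lattices $\Lambda$ of rank $g$. Let $h_g$ be the number of these classes, and $M_g=\sum_\Lambda|\Aut(\Lambda)|^{-1}$ their mass. Adding the masses of the odd and even genera \cite[Section 5]{HK} gives
\begin{equation}\label{eq:mass}
M_g=\frac{c_g}{2^g}\prod_{\substack{1\le j\le g\\ j\text{ even}}}|\zeta(1-j)|\prod_{\substack{1\le j\le g\\ j\text{ odd}}}|L(1-j,\chi_{-4})|,
\qquad
c_g=\begin{cases}1& g\text{ odd},\\ 2^g-1& g\equiv2\pmod 4,\\ 2^g+1& g\equiv0\pmod4.\end{cases}
\end{equation}

\begin{thm}\label{thm:main}
We have
\[ f(g)=4M_g\bigl(1+g^{-g}e^{O(g)}\bigr), \]
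where the error term is positive and the estimate for it is two-sided. In particular,
\[ \log f(g)=\frac{g^2}{2}\Bigl(\log g-\log\pi-\frac32\Bigr)+O(g). \]
Moreover, the following hold with relative error at most $g^{-g}e^{O(g)}$.
\begin{enumerate}
\item There are $4M_g$ conjugacy classes of maximal finite subgroups of $\Sp_{2g}(\Z)$. The same is true if only Gaussian ones are counted.
\item There are $8M_g$ conjugacy classes of elements of finite order in $\Sp_{2g}(\Z)$.
\end{enumerate}
\end{thm}

\begin{thm}\label{thm:sing}
For $g\ge3$, the singular locus of $\calA_g$ has $4M_g$ irreducible components, with relative error at most $g^{-g}e^{O(g)}$. All but a proportion at most $g^{-g}e^{O(g)}$ of them are isolated points, at which $\calA_g$ is locally isomorphic to $\C^{g(g+1)/2}/\{\pm1\}$.
\end{thm}

The inequality $f(g)\ge h_g\ge4M_g$ is immediate. Lipnowski and Tsimerman \cite{LT} used hermitian lattices in the same way to produce many principally polarized abelian varieties over a finite field. Our task is the upper bound, which has to be uniform over all finite groups.

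Its main ingredient is a rougher estimate. A \emph{symplectic lattice} is a free $\Z$-module $L$ of finite rank with a nondegenerate $\Z$-valued alternating form $\psi$. Its determinant is $\det L=[L^\#:L]$, where $L^\#$ is the dual lattice. Call an irreducible $\Q G$-module \emph{quadratic} if $G$ acts on it through a cyclic quotient of order $3$, $4$ or $6$, acting faithfully. For a finite group $G\subset\Aut(L,\psi)$, let $\mu(G)$ be the largest dimension of an isotypic component of $L_\Q$ of quadratic type, or $0$ if there is none. Put $\ell(n)=\log\log(n+15)$.

\begin{thm}\label{thm:rough}
The number of isomorphism classes of triples $(L,\psi,G)$ with $L$ of rank $n$, $\det L\le3^n$ and $\mu(G)\le\mu$ is at most
\[ \exp\Bigl(\frac n8\max\Bigl(\mu,\frac n2\Bigr)\log n+O\bigl(n^2\ell(n)\bigr)\Bigr). \]
\end{thm}

Thus only groups that act by scalars on nearly the whole space can compete with the Gaussian ones. We treat those by gluing. This step is close in spirit to Bannai's proof \cite{Ban} that lattices with extra automorphisms carry a negligible part of the mass. Sorting conjugacy classes by rational type and identifying them with classes of lattices is a standard technique; see \cite{SY} for symplectic groups and \cite[Section 6]{XYY} for linear groups over quaternion orders. The classification of finite simple groups enters once, through a theorem of Jaikin-Zapirain and Pyber used in Proposition~\ref{prop:GL}.

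Section~\ref{sec:lat} contains estimates for integral representations that are uniform in the group. In Section~\ref{sec:symp} we add the alternating form and prove Theorem~\ref{thm:rough}. Theorems~\ref{thm:main} and~\ref{thm:sing} are proved in Section~\ref{sec:main}. Two lemmas on hermitian lattices, which are independent of the rest, are left to Section~\ref{sec:arith}. Implied constants are absolute unless we say otherwise.

\section{Lattices over finite groups}\label{sec:lat}

In this section $G$ is a finite group. A \emph{$G$-lattice} is a $\Z G$-module $M$ that is free of finite rank over $\Z$. It is \emph{irreducible} if $M_\Q$ is. We write $M^*=\Hom(M,\Z)$, and $\vol(M)$ for the covolume with respect to a given inner product.

\subsection{Elementary estimates}
A Euclidean lattice of rank $n$ with successive minima $\lambda_i$ satisfies Minkowski's inequalities
\begin{equation}\label{eq:mink}
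\lambda_1^n\le\lambda_1\cdots\lambda_n\le n^{n/2}\vol(M).
\end{equation}
The sum of $[\Z^n:M]^{-n-1}$ over all sublattices of finite index is $\zeta(2)\cdots\zeta(n+1)<3$. Using duality for overlattices, we get
\begin{equation}\label{eq:sub}
\#\{\text{sublattices, resp.\ overlattices, of $\Z^n$ of index}\le I\}\le3I^{n+1}.
\end{equation}
We also use Minkowski's bound for a finite group $B\subset\GL_n(\Q)$. For a prime $r$ one has $v_r(|B|)\le nr/(r-1)^2$, and $v_r(|B|)=0$ if $r>n+1$. Hence $\log|B|=O(n\log 2n)$.

\begin{lem}\label{lem:grid}
Let $F:\C^a\to\C^b$ be a polynomial map of degree at most $2$, and let $T\subset\C$ be finite and nonempty. Then the image of $F$ contains at most $(2|T|)^a$ points of $T^b$.
\end{lem}
\begin{proof}
We show that $|F(Y)\cap T^b|\le\delta(2|T|)^e$ for every irreducible $Y\subset\C^a$ of dimension $e$ and degree $\delta$. This is clear if $F$ is constant on $Y$. Otherwise some coordinate $F_i$ is not constant on $Y$. For each $t\in T$, the components of $Y\cap\{F_i=t\}$ have dimension $e-1$ and total degree at most $2\delta$, by B\'ezout's inequality. Now use induction on $e$.
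\end{proof}

\subsection{The Voronoi norm}
Let $M$ be a $G$-lattice of rank $n$, with a $G$-invariant inner product on $M_\R$. The Voronoi cell of $M$ is the unit ball of a $G$-invariant norm $\|\cdot\|$. This ball has volume $\vol(M)$, and $\|x\|\ge2$ for $0\ne x\in M$. Comparing volumes, we see that every group $M\subset M'\subset M_\R$ satisfies
\begin{equation}\label{eq:pack}
[M':M]\le c^n\quad\text{if}\quad\|w\|\ge2/c\ \text{ for all }0\neq w\in M'.
\end{equation}
An element of $\Z G$ has \emph{length at most $c$} if it is a sum of at most $c$ terms $\pm\gamma$ with $\gamma\in G$.

\begin{lem}\label{lem:index}
Let $M$ be a $G$-lattice of rank $n$.
\begin{enumerate}
\item Let $M_\Q=V'\oplus V''$ be a decomposition of $\Q G$-modules. Suppose that $X\subset\Z G$ consists of elements of length at most $c$, and that their common kernel in $M_\Q$ is $V'$. Then $[M:(M\cap V')\oplus(M\cap V'')]\le c^{\dim V''}$.
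\item $|H^1(G,M)|\le2^n$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Put $M''=M\cap V''$ and $P=\{w\in V'':Xw\subset M''\}$. If $w\in P$ has Voronoi norm less than $2/c$ with respect to $M''$, then $Xw=0$, so $w=0$. Thus $[P:M'']\le c^{\dim V''}$. Projection to $V''$ embeds the quotient in question into $P/M''$.

(2) Since $H^1(G,M^G)=0$, we may replace $M$ by $M/M^G$ and assume that $M^G=0$. Then $H^1(G,M)=(M_\Q/M)^G$. This is the group $P/M$ above for $X=\{\gamma-1:\gamma\in G\}$.
\end{proof}

Part (2) also follows from the known bound $2^n$ for isolated fixed points of crystallographic actions; see \cite{KLP}. The next lemma says that a lattice with no small constituents is nearly generated by few elements.

\begin{lem}\label{lem:gen}
Let $M_0\subset M$ be $G$-lattices of rank $n$ with $[M:M_0]\le I$. Assume that every irreducible constituent of $M_\Q$ has dimension at least $s$, a positive integer. For every $k\ge1$ there are $w_1,\dots,w_k\in M$ such that
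\[ \Bigl[M:M_0+\sum_a\Z Gw_a\Bigr]\le\bigl(sI^{1/(ks)}\bigr)^n. \]
\end{lem}
\begin{proof}
Define $M_a=M_{a-1}+\Z Gw_a$, choosing $w_a$ to maximize $t_a=[M_a:M_{a-1}]$. For fixed $w$, the index $[M_a+\Z Gw:M_a]$ is nonincreasing in $a$. Hence $t_1\ge\dots\ge t_k$, and $[M_k+\Z Gw:M_k]\le t_k\le I^{1/k}$ for every $w\in M$.

Put $H=\lfloor t_k^{1/s}\rfloor$. Given $0\ne w\in M$, choose linearly independent translates $\gamma_1w,\dots,\gamma_sw$. There are $(H+1)^s>t_k$ sums $\sum c_i\gamma_iw$ with integers $0\le c_i\le H$, so two of them are congruent modulo $M_k$. Their difference is a nonzero vector of $M_k$. Therefore $sH\|w\|\ge2$ in the Voronoi norm of $M_k$, and (\ref{eq:pack}) applies.
\end{proof}

\subsection{Integral representations without a form}

\begin{prop}\label{prop:JZ}
A $\Q G$-module $V$ of dimension $n$ contains at most $\exp O(n^2\ell(n))$ isomorphism classes of full $G$-lattices.
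\end{prop}
\begin{proof}
Suppose first that $V$ is irreducible and $n\ge2$. Fix an invariant inner product. Let $M\subset V$ be a $G$-lattice, and let $v\in M$ and $\varphi\in M^*$ be shortest nonzero vectors. The orbit of $v$ spans $V$. By (\ref{eq:mink}) and Hadamard's inequality, $[M:\Z Gv]\le n^{n/2}$ and $|v||\varphi|\le n$.

Apply Lemma~\ref{lem:gen} to $M_0=\Z Gv$ with $k=\lceil n/\log n\rceil$ and $s=\lceil\log^2n\rceil\le n$, and put $w_0=v$. Then $M'=\sum_{a=0}^k\Z Gw_a$ has index at most $(2s)^n$ in $M$. Reducing modulo $M_0$, we may assume that $|w_a|\le n|v|$.

The integers $\varphi(\gamma w_a)$, for $\gamma\in G$ and $0\le a\le k$, have absolute value at most $n^2$. They are the values of a fixed quadratic map on $V^*\times V^{k+1}$. By Lemma~\ref{lem:grid}, this family of integers has at most $(4n^2+2)^{(k+2)n}=\exp O(n^2)$ possible values. It determines $M'$ up to isomorphism, because $w\mapsto(\gamma\mapsto\varphi(\gamma w))$ embeds $V$ into the module of functions on $G$. Given $M'$, there are at most $\exp O(n^2\ell(n))$ choices for $M$ by (\ref{eq:sub}).

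In general, intersect $M$ with a composition series of $V$ whose quotients have dimensions $u_i$. The graded pieces have at most $\prod_i\exp O(u_i^2\ell(n))$ possible classes. The $i$-th extension has at most $2^{nu_i}$ classes, by Lemma~\ref{lem:index}(2) and the identity $\operatorname{Ext}^1_{\Z G}(N,N')=H^1(G,\Hom(N,N'))$.
\end{proof}

\begin{prop}\label{prop:GL}
The group $\GL_n(\Z)$ has at most $\exp O(n^2\ell(n))$ conjugacy classes of finite subgroups.
\end{prop}
\begin{proof}
Let $G\subset\GL_n(\Z)$ be finite, with $n\ge2$, and put $d=\lfloor2\log_2n\rfloor+1$.

We claim that some $d$-generated subgroup $G_0\subset G$ has the same commutant as $G$. Let $W$ be the invariant complement of the commutant in $\End(\R^n)$, with an invariant inner product. Let $Y\subset W$ be the subspace fixed by the generators chosen so far, and $p_Y$ the orthogonal projection onto it. The average of $\Tr(p_Y\gamma)$ over $G$ is zero. On the other hand,
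\[ \Tr(p_Y\gamma)\ge2\dim(Y\cap W^\gamma)-\dim Y. \]
So one more generator can be chosen to halve $\dim Y$ at least. The claim follows.

Next we count the groups $G_0$ up to conjugacy in $\GL_n(\Q)$. Fix a prime $p$ with $2n<p\le4n$. Then $p\nmid|G_0|$, and reduction modulo $p$ is faithful and semisimple. The conjugacy class of the reduced generating $d$-tuple determines the relations among the generators and the character of $G_0$. So it determines the rational class.

The reduced tuple is a direct sum of irreducible tuples, of dimensions $n_i$, generating groups $H_i$. By \cite[Proposition 6.1]{JP}, the group $\GL_m(\F_p)$ has at most $p^{O(md)}$ conjugacy classes of $d$-generated irreducible subgroups. Each $H_i$ has at most $|H_i|^d$ generating tuples, and $|H_i|\le\min(p^{n_i^2},|G_0|)$ gives $\log|H_i|=O(n_i\sqrt n\log n)$. Hence there are at most $\exp O(n^{3/2}\log^2n)$ rational classes of groups $G_0$. By Proposition~\ref{prop:JZ}, there are at most $\exp O(n^2\ell(n))$ integral classes.

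Finally, fix $G_0$ and an inner product invariant under it. Since the commutants agree, this inner product is also $G$-invariant. So $G$ lies in the finite group $B$ of its integral isometries. We count the subgroups of $B$ through their Sylow subgroups, a device familiar from group enumeration \cite{Pyb}. For a prime $r$, put $v_r=v_r(|B|)$. Then $B$ has at most $|B|r^{v_r^2}$ subgroups of $r$-power order. Every subgroup is generated by one such subgroup for each $r\le n+1$. By Minkowski's bound, $B$ therefore has at most
\[ \prod_{r\le n+1}|B|r^{v_r^2}=\exp O(n^2) \]
subgroups.
\end{proof}

\section{Symplectic lattices over finite groups}\label{sec:symp}

\subsection{Anisotropic lattices}
A \emph{symplectic $G$-lattice of type $V$} is a symplectic lattice $L$ with an action of $G$ preserving $\psi$, such that $L_\Q\simeq V$. It is \emph{anisotropic} if $L_\Q$ has no nonzero $G$-stable totally isotropic subspace. In that case $\psi$ is nondegenerate on every $G$-stable subspace. So all irreducible constituents have even dimension. Those of dimension two are quadratic, since finite subgroups of $\SL_2(\Q)$ are cyclic.

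By polar decomposition, $L_\R$ has a $G$-invariant inner product for which $\psi(x,y)=\langle Jx,y\rangle$ with $J$ orthogonal. We call it \emph{compatible}. For such an inner product and every nondegenerate sublattice $L'$,
\begin{equation}\label{eq:comp}
|\psi(x,y)|\le|x||y|,\qquad\det L=\vol(L)^2,\qquad\det L'\le\vol(L')^2.
\end{equation}

\subsection{A constituent of bounded dimension}
The flag used below is an equivariant version of Korkine--Zolotarev reduction of the dual lattice; compare \cite{LLS}.

\begin{prop}\label{prop:small}
Fix a finite group $G$ and an irreducible $\Q G$-module $W$ of dimension $u$. Put $n=mu$. The number of classes of anisotropic symplectic $G$-lattices of type $W^m$ and determinant at most $\Delta$ is at most
\[ \Delta^m\exp\Bigl(\frac{n^2}{4u}\log n+O_G(n^2)\Bigr). \]
\end{prop}
\begin{proof}
Constants in this proof depend on $G$. Give $L$ a compatible inner product. We construct a flag $L=L_m\supset\dots\supset L_0=0$ of primitive $G$-sublattices, with $L_i$ of rank $iu$.

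Given $L_i$, choose $0\ne\varphi\in L_i^*$ with $|\varphi|\le\sqrt n\vol(L_i)^{-1/(iu)}$. Fix once and for all a decomposition $1=\sum e_b$ into primitive idempotents of $\Q G$, and an integer $c>0$ with all $ce_b\in\Z G$. Some $ce_b\varphi$ is nonzero. It has length $O(|\varphi|)$ and generates an irreducible subspace $W'$. Let $L_{i-1}$ be the annihilator of $W'$. Then
\[ \vol(L_{i-1})=\vol(L_i)\vol(L_i^*\cap W')\le\vol(L_i)^{1-1/i}(Cn)^{u/2}. \]
Taking logarithms and dividing by $i-1$, we obtain by descending induction
\[ 2\log\vol(L_i)\le\frac im\log\Delta+u\log(Cn)\sum_{j=i}^{m-1}\frac ij\qquad(1\le i\le m). \]
By (\ref{eq:comp}), both $\det L_{i-1}$ and $\det L_i$ are at most $D_i$, where
\[ \log D_i=\log\Delta+u\log(Cn)\Bigl(1+\sum_{j=i}^{m-1}\frac ij\Bigr). \]
Since $\sum_{1\le i\le j<m}i/j\le m(m+1)/4$, we have
\begin{equation}\label{eq:prodD}
\prod_{i=1}^mD_i\le\Delta^m\exp\Bigl(\frac{n^2}{4u}\log n+O(n^2)\Bigr).
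\end{equation}

It remains to show that, given $A=L_{i-1}$, there are at most $D_ie^{O(n)}$ classes of $L_i$. Put $\delta=\det A$. Let $N$ be the projection of $L_i$ to the $\psi$-orthogonal complement of $A_\Q$. There is a $G$-homomorphism $\alpha:N\to A^\#/A$ such that
\[ L_i=\{(x,y)\in A^\#\oplus N:x+A=\alpha(y)\}. \]
The rational form $\psi_N=\psi|_N$ has determinant $\det(L_i)/\delta\le D_i/\delta$.

Give $N$ an inner product compatible with $\psi_N$. As $N$ is irreducible, all its successive minima equal one number $\lambda$, and $\lambda^u\asymp\vol(N)$. So $N$ has a basis of vectors of length $O(\lambda)$. In this basis the matrices of $G$ have bounded entries, and the entries of $\psi_N$ are $O((D_i/\delta)^{1/u})$. In particular, there are $O(1)$ choices for the $G$-lattice $N$ with its basis.

Let $v$ be the first basis vector. Then $N/\Z Gv$ has bounded order, and $A^\#/A$ is generated by $n$ elements. So there are $\delta$ choices for $\alpha(v)$, and at most $\delta e^{O(n)}$ choices for $\alpha$.

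Since $L_i$ is integral, $\alpha$ determines $\psi_N$ modulo integral invariant forms. These form a lattice of rank at most $u$, because an invariant form $\beta$ is determined by $\beta(v,\cdot)$. This leaves $O(D_i/\delta)$ choices for $\psi_N$. The product of these bounds is $D_ie^{O(n)}$, and (\ref{eq:prodD}) finishes the proof.
\end{proof}

\subsection{Constituents of large dimension}

\begin{prop}\label{prop:large}
There is an absolute integer $U$ with the following property. Let $G$ be any finite group, and $V$ a $\Q G$-module of dimension $n$ whose irreducible constituents all have dimension at least $U$. Then the number of classes of anisotropic symplectic $G$-lattices of type $V$ and determinant at most $\Delta$ is at most
\[ \Delta^{O(n)}\exp\Bigl(\frac{n^2}{16}\log n+O(n^2)\Bigr). \]
\end{prop}
\begin{proof}
Let $U\ge2$ be arbitrary for now, and give $L$ a compatible inner product. For $0\ne v\in L$, anisotropy gives $\gamma\in G$ with $\psi(v,\gamma v)\neq0$. Hence $|v|\ge1$.

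Choose $v_1,\dots,v_t$ successively, with $v_a$ a shortest vector of $L$ outside $V_{a-1}=\sum_{b<a}\Q Gv_b$, until $V_t=L_\Q$. Put $d_a=\dim V_a/V_{a-1}\ge U$. By (\ref{eq:mink}),
\[ \prod_a|v_a|^{d_a}\le n^{n/2}\vol(L). \]
Thus $L'=\sum_a\Z Gv_a$ has index at most $n^{n/2}$ in $L$, and $\det L'\le n^n\Delta$. Moreover, the positive integers $\beta_a=\lfloor2\log_2|v_a|\rfloor+1$ have sum at most
\[ S=(n+n\log_2n+\log_2\Delta)/U. \]
There are at most $2^S$ such sequences. Fix one.

Since $\psi$ is nondegenerate on $V_a$, the structure $(V_a,\psi,v_1,\dots,v_a)$ is determined by the previous one together with the integers
\[ \psi(v_a,\gamma v_b)\qquad(\gamma\in G,\ b\le a). \]
These have absolute value less than $2^{\beta_a}$. Fix a $G$-embedding $V_{a-1}\subset V$. It extends to an isomorphism $L_\Q\simeq V$. The integers above then become $\varphi(\gamma v_b)$ with $\varphi=\psi(v_a,\cdot)$, and they are polynomials of degree at most two in $(\varphi,v_a)\in V^*\times V$. Lemma~\ref{lem:grid} leaves at most $2^{2n(\beta_a+2)}\le2^{6n\beta_a}$ possibilities. So $L'$ has at most $2^{(6n+1)S}$ possible classes.

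Now apply Lemma~\ref{lem:gen} to $L'\subset L$, with $s=U$ and $k=\lceil n/\sqrt U\rceil\le2n/\sqrt U$. The vectors $w_a$ lie in $(L')^\#$ and matter only modulo $L'$. They can be chosen in at most $(n^n\Delta)^k$ ways. Together with $L'$ they generate a sublattice of $L$ of index at most $(Un^{1/(2\sqrt U)})^n$. By (\ref{eq:sub}), the number of classes of $L$ is at most
\[ \Delta^{O(n)}\exp O\Bigl(\frac{n^2\log n}{\sqrt U}+n^2\log U\Bigr), \]
with constants independent of $U$. Take $U$ large enough.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:rough}}
By Proposition~\ref{prop:GL}, we may fix the group $G$ and the module $V$, and count symplectic $G$-lattices $L$ of type $V$. We first treat anisotropic lattices, and then reduce to them.

\smallskip
\noindent\textbf{The anisotropic case.} Here we allow any rank at most $n$, keeping the bound $\det L\le3^n$.

Let $U$ be as in Proposition~\ref{prop:large}, and let $E$ be a common multiple of the orders of the finite subgroups of $\GL_U(\Q)$. Let $X\subset\Z G$ consist of all the elements
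\[ \gamma^E-1,\qquad\sum_{\sigma\in S_{2U}}\operatorname{sgn}(\sigma)\gamma_{\sigma(1)}\cdots\gamma_{\sigma(2U)}\qquad(\gamma,\gamma_i\in G). \]
They have bounded length. Call an irreducible module \emph{small} if $X$ kills it. By the Amitsur--Levitzki theorem, the displayed alternating sum vanishes identically on $e\times e$ matrices exactly when $e\le U$. Hence every irreducible module of dimension at most $U$ is small.

Conversely, the complex constituents of a small module have degree at most $U$, and their characters take values in $\Q(\zeta_E)$. So a small module has dimension at most $U^2E$. The images of $G$ on small modules therefore belong to an absolute finite list of rational matrix groups.

Write $L_\Q=V_1\oplus\dots\oplus V_r$, where $V_1,\dots,V_{r-1}$ are the small isotypic components and $V_r$ is the sum of all others. Rational representations are self-dual, so this decomposition is $\psi$-orthogonal. Put $n_j=\dim V_j$ and $L_j=L\cap V_j$. We claim that
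\begin{equation}\label{eq:detj}
\det L_j\le e^{O(n)}\qquad(1\le j\le r).
\end{equation}
It suffices to bound the index of $L_j\oplus(L\cap V_j^\perp)$ in $L$, which we do by Lemma~\ref{lem:index}(1). For $j=r$ use $X$. It is stable under conjugation, so its common kernel is a submodule, namely $V_r^\perp$. For $j<r$, let $G_j$ be the image of $G$ on $V_j$, and $e_j\in\Q G_j$ the corresponding central idempotent. Use the elements $\gamma-1$ for $\gamma\in\ker(G\to G_j)$, together with a lift of $|G_j|(1-e_j)$ of bounded length. Their common kernel is $V_j$. This proves (\ref{eq:detj}).

For $j<r$, let $u_j$ be the dimension of the irreducible constituent of $V_j$. Either $u_j\ge4$, or $u_j=2$ and $n_j\le\mu$. By Propositions~\ref{prop:small} and~\ref{prop:large}, the logarithm of the number of choices for $(L_1,\dots,L_r)$ is at most
\begin{equation}\label{eq:aniso}
\Bigl(\sum_{j<r}\frac{n_j^2}{4u_j}+\frac{n_r^2}{16}\Bigr)\log n+O(n^2)\le\frac n8\max\Bigl(\mu,\frac n2\Bigr)\log n+O(n^2).
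\end{equation}

To recover $L$, put $L^{(j)}=L\cap(V_1\oplus\dots\oplus V_j)$. This lattice is determined by $L^{(j-1)}$, by its projection $P_j$ to $V_j$, and by a $G$-homomorphism $P_j\to L^{(j-1)}_\Q/L^{(j-1)}$. Since $L_j\subset P_j\subset L_j^\#$, there are at most $e^{O(nn_j)}$ choices for $P_j$. The lattice $\Hom(P_j,L^{(j-1)})$ has no invariants, so the homomorphisms are the elements of its first cohomology group. There are at most $2^{nn_j}$ of them. Gluing thus costs a factor $e^{O(n^2)}$, and (\ref{eq:aniso}) also bounds the logarithm of the number of classes of $L$.

\smallskip
\noindent\textbf{The general case.} Let $N\subset L$ be a primitive sublattice spanning a maximal $G$-stable totally isotropic subspace. Put $A=N^\perp/N$ and $N'=L/N^\perp$. Then $A$ is anisotropic. The form $\psi$ embeds $N'$ into $N^*$ with some index $\iota$, and $\det L=\iota^2\det A$.

The module $V$ has at most $2^n$ submodules up to isomorphism. By Proposition~\ref{prop:JZ}, (\ref{eq:sub}) and the anisotropic case, the number of choices for $(N,\,A,\,N'\subset N^*)$ satisfies the bound of the theorem. Fix these data. It remains to show that they arise from at most $e^{O(n^2)}$ classes of $L$.

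Forget the action of $G$ for a moment, and split $L=N\oplus A\oplus N'$ as an abelian group. Only the values of $\psi$ on $N'\times A$ and on $N'\times N'$ are unknown. Changing the splitting by $\Hom(N',A)$ reduces the former to at most $(\det A)^n$ possibilities. Changing it by $\Hom(N',N)$ leaves the former unchanged and reduces the latter to at most $\iota^n$ possibilities. Indeed, every alternating form on $N'$ is the antisymmetrization of an element of $\Hom(N',(N')^*)$, and $\Hom(N',N)$ has index at most $\iota^n$ in that group. So there are at most $3^{n^2}$ filtered symplectic lattices with the given identifications of graded pieces.

Fix one of them, and one action of $G$ on it inducing the given actions on the graded pieces. Let $R$ be the group of its isometries that preserve the filtration and act trivially on these pieces. All such actions of $G$ are obtained by twisting with $1$-cocycles in $R$, and cohomologous cocycles give isomorphic lattices.

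The kernel $Z$ of the natural map $R\to\Hom(A,N)\oplus\Hom(N',A)$ is central and embeds into $\Hom(N',N)$. So $Z$ and $R/Z$ are $G$-lattices of total rank at most $n^2$. By \cite[Section I.5.7]{Ser} and Lemma~\ref{lem:index}(2),
\[ |H^1(G,R)|\le|H^1(G,Z)|\,|H^1(G,R/Z)|\le2^{n^2}. \]
This completes the proof. \qed

\section{Finite subgroups of $\Sp_{2g}(\Z)$}\label{sec:main}

Let $E_g=f(g)-h_g$ be the number of conjugacy classes of finite subgroups that are not Gaussian. Put $B_g=\max_{m\le g}h_m/M_m\ge4$. We shall use Lemmas~\ref{lem:mass} and~\ref{lem:herm} from the last section.

\subsection{Groups with a large scalar component}

\begin{prop}\label{prop:E}
For all large $g$ we have $E_g\le B_{g-1}M_g\,g^{-g}e^{O(g)}$.
\end{prop}
\begin{proof}
For $0\le k\le g/3$, let $N_k$ be the number of non-Gaussian classes with $\mu(G)=2(g-k)$. Let $G$ be such a group, and put $L=\Z^{2g}$ and $m=g-k$. Write $L_\Q=V_1\oplus V_2$, where $V_1$ is the quadratic isotypic component of dimension $2m$ and $V_2=V_1^\perp$. Put $L_j=L\cap V_j$.

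The group $G$ acts on $V_1$ by a character $\chi:G\to\calO^\times$ of order $d\in\{3,4,6\}$, where $\calO=\Z[i]$ or $\Z[\zeta_3]$. Choose $\gamma_0$ with $\chi(\gamma_0)$ of order $d$. Apply Lemma~\ref{lem:index}(1) to the cyclotomic polynomial value $\Phi_d(\gamma_0)$ and the elements $\gamma-1$ with $\gamma\in\ker\chi$. As $L$ is unimodular, we get isomorphisms of $G$-modules
\begin{equation}\label{eq:glue}
L_1^\#/L_1\simeq L/(L_1\oplus L_2)\simeq L_2^\#/L_2,
\end{equation}
and these groups have order at most $3^{2k}$.

Let $G_2$ be the image of $G$ on $L_2$. By Theorem~\ref{thm:rough}, there are at most $\exp O(k^2\log g)$ choices for $(L_2,G_2)$. The subgroup $G\subset\calO^\times\times G_2$ is determined by $G\cap\calO^\times$ and a homomorphism from $G_2$ to the cyclic group $\calO^\times/(G\cap\calO^\times)$. This gives at most $4|G_2|$ choices. Given $L_1$ and $L_2$, there are at most $\exp O(gk)$ choices for $L$ by (\ref{eq:sub}).

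We turn to $L_1$. Let $\theta=2i$ or $\sqrt{-3}$ generate the different of $\calO$. Then $\psi=\Tr(h/\theta)$ for a unique $\calO$-valued hermitian form $h$ on $L_1$, and the two forms have the same dual lattice. So $t=|\det h|$ satisfies $t^2=\det L_1$, whence $t\le3^k$.

Put $k'=\max(1,k-1)$. We claim that the number of choices for $(L_1,h)$ is at most
\begin{equation}\label{eq:L1}
B_{g-1}M_{g-k'}\,e^{O(g(k+1))}.
\end{equation}

Suppose that $h$ is indefinite or that $\calO=\Z[\zeta_3]$. Lemmas~\ref{lem:mass} and~\ref{lem:herm} give at most $M_me^{-m^2/20+O(g(k+1))}$ choices. Since $M_me^{-m^2/20}\le M_{m-1}\le M_{g-k'}$ for large $g$, the claim holds.

Suppose now that $h$ is definite and $\calO=\Z[i]$. The case $k=0$ is excluded, because $G$ is not Gaussian. For $k\ge2$, the claim follows from the first part of Lemma~\ref{lem:herm}(1). For $k=1$ it follows from the second part, provided that $t\ne3$. If $k=1$ and $t=3$, then (\ref{eq:glue}) gives $\calO/3\calO\simeq L_2/3L_2$. Reduction modulo $3$ is faithful on finite groups of integral matrices. So $G$ would have the same kernel on $V_1$ and $V_2$, and these would be of the same type. This is a contradiction, and (\ref{eq:L1}) is proved.

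By Lemma~\ref{lem:mass}(1), $M_{g-k'}\le M_g\exp(-k'(g-k')\log g+O(gk'))$. Collecting the estimates, we find an absolute constant $C\ge1$ such that
\[ N_k\le B_{g-1}M_g\exp\bigl(-k'g\log g+Cg(k+1)+Ck^2\log g\bigr). \]
For $k\le2$, the exponential is $g^{-g}e^{O(g)}$. Put $\varepsilon=1/(6C)$. If $3\le k\le\varepsilon g$ and $\log g\ge12C$, then
\[ Cg(k+1)+Ck^2\log g\le\frac k3\,g\log g\le(k'-1)g\log g, \]
so the exponential is at most $g^{-g}$. Hence $\sum_{k\le\varepsilon g}N_k$ satisfies the required bound.

All remaining groups have $\mu(G)\le2(1-\varepsilon)g$. By Theorem~\ref{thm:rough}, they form at most
\[ \exp\Bigl(\frac{1-\varepsilon}{2}g^2\log g+O(g^2\ell(g))\Bigr) \]
classes. By Lemma~\ref{lem:mass}(1), this is less than $M_gg^{-g}$ for large $g$.
\end{proof}

\subsection{Proofs of the main theorems}
Identify the Siegel space $\mathfrak H_g$ with the set of $J\in\Sp_{2g}(\R)$ such that $J^2=-1$ and $\psi(x,Jx)>0$ for $x\ne0$. Two commuting elements $J,J'\in\mathfrak H_g$ are equal. Indeed, $\R^{2g}$ is the sum of the subspaces on which $J'=J$ and $J'=-J$, and positivity excludes the second.

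\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $h_g^0$ be the number of lattices $\Lambda$ counted by $h_g$ for which $\Aut(\Lambda)=\langle J\rangle$. For every $\Lambda$, the element $J$ is the only point of $\mathfrak H_g$ that commutes with $\Aut(\Lambda)$. So $\Lambda$ is determined by the conjugacy class of $\Aut(\Lambda)$ in $\Sp_{2g}(\Z)$. It follows that
\begin{equation}\label{eq:chain}
h_g^0\le4M_g\le h_g\le h_g^0+E_g.
\end{equation}
With Proposition~\ref{prop:E}, this gives $h_g/M_g\le4+B_{g-1}/2$ for large $g$. Therefore $B_g$ is bounded, and
\begin{equation}\label{eq:E}
E_g\le M_g\,g^{-g}e^{O(g)}.
\end{equation}
In the other direction, the groups $\langle J\oplus1\rangle\subset\Sp_{2g-2}(\Z)\times\Sp_2(\Z)$ show that
\[ E_g\ge h_{g-1}\ge4M_{g-1}=M_g\,g^{-g}e^{O(g)}. \]
By (\ref{eq:chain}), $E_g\le f(g)-4M_g\le2E_g$. This proves the formula for $f(g)$. Its logarithm is given by Lemma~\ref{lem:mass}(1).

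Every finite subgroup fixes a point of $\mathfrak H_g$. If the subgroup contains a Gaussian group $\langle J\rangle$, that point must be $J$, so the subgroup lies in $\Aut(\Lambda)$. The groups counted by $h_g^0$ are thus maximal. Both numbers in (1) lie between $h_g^0$ and $f(g)$, and (1) follows from (\ref{eq:chain}) and (\ref{eq:E}).

Each Gaussian class gives exactly two classes of generators, those of $J$ and $-J$. A torsion element has order at most $e^{2g}$, since $d\le e^{\deg\Phi_d}$ for all $d$. So the number of torsion classes lies between $2h_g$ and $2h_g+e^{2g}E_g$. This proves (2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sing}]
By \cite{Oort}, the singular locus is the union of the images of the fixed loci $\mathfrak H_g^G$, where $G$ runs over the finite subgroups not contained in $\{\pm1\}$. Each fixed locus is a connected complex manifold, so its image has irreducible closure. Hence there are at most $f(g)$ components.

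The lattices counted by $h_g^0$ give distinct points of $\calA_g$ with stabilizer $\langle J\rangle$. The element $J$ acts by $-1$ on the tangent space of $\mathfrak H_g$ at such a point. So these points are isolated singularities of the stated form. Now use (\ref{eq:chain}) and (\ref{eq:E}).
\end{proof}

\section{Arithmetic of hermitian lattices}\label{sec:arith}

Let $h_m'$ and $M_m'$ be the class number and the mass of the positive definite unimodular hermitian $\Z[\zeta_3]$-lattices of rank $m$. By \cite[Section 5]{HK}, $M'_m$ is given by (\ref{eq:mass}) with $\chi_{-3}$ in place of $\chi_{-4}$, and with $c_m$ replaced by $1$ for odd $m$ and by $3^{m/2}+(-1)^{m/2}$ for even $m$.

\subsection{Growth of the masses}

\begin{lem}\label{lem:mass}
The following estimates hold.
\begin{enumerate}
\item $M_m/M_{m-1}=m^me^{O(m)}$ and $\log M_m=\frac{m^2}{2}(\log m-\log\pi-\frac32)+O(m)$.
\item $h'_{m+1}=O(M_me^{-m^2/20})$.
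\end{enumerate}
\end{lem}
\begin{proof}
By the functional equations, the $j$-th $L$-value in the mass formula is $(j-1)!\,(q/2\pi)^j$, up to a factor bounded above and below. Here $q=1$ for even $j$. For odd $j$, we have $q=4$ in $M_m$ and $q=3$ in $M_m'$. Stirling's formula gives (1), and we also get $M'_m=M_m(3/4)^{m^2/4}e^{O(m)}$. Minkowski's bound on automorphism groups gives $h'_m\le M'_me^{O(m\log2m)}$. Since $\frac14\log\frac43>\frac1{20}$, part (2) follows.
\end{proof}

\subsection{Lattices of small determinant}

\begin{lem}\label{lem:herm}
Let $\calO=\Z[i]$ or $\Z[\zeta_3]$, and let $T\ge2$. Consider $\calO$-lattices $\Lambda$ of rank $m$ with a nondegenerate $\calO$-valued hermitian form $h$ such that $t=|\det h|\le T$.
\begin{enumerate}
\item For $\calO=\Z[i]$, the definite ones form at most $T^{O(m)}h_{m+1}$ classes. Those with $t\le2$ form at most $e^{O(m)}h_m$ classes.
\item For $\calO=\Z[\zeta_3]$, the definite ones form at most $T^{O(m)}h'_{m+1}$ classes.
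\item The indefinite ones form at most $T^{O(m)}e^{O(m^2)}$ classes.
\end{enumerate}
\end{lem}
\begin{proof}
By Landherr's theorem, a hermitian space over $\calO_\Q$ is determined by its dimension, its signature and its determinant modulo norms. Also, if a space contains a unimodular lattice $Q$, then every integral lattice $P$ in it lies in a unimodular one. Indeed, $P+(Q\cap P^\#)$ is self-dual by the modular law.

For (1) and (2) we may assume that $h$ is positive, at the cost of a factor $2$. The lattice $\Lambda\oplus\langle t\rangle$ has square determinant, so it spans the standard space. It therefore lies in a positive definite unimodular lattice $Q$ of rank $m+1$. Thus $\Lambda$ is a sublattice of index at most $t$ in $Q\cap v^\perp$, for some $v\in Q$ with $h(v,v)=t$. Nonzero vectors of $Q$ have length at least $1$, so there are at most $(2\sqrt T+1)^{2m+2}$ choices for $v$. Now apply (\ref{eq:sub}). If $\calO=\Z[i]$ and $t\le2$, then $t$ is a norm. In this case $\Lambda$ itself has index at most $2$ in a unimodular lattice of rank $m$.

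For (3), there are at most $(m+1)T$ possible spaces. Enlarge $\Lambda$ to a lattice $\Lambda'$ that is maximal subject to $h(x,x)\in\Z$. By Shimura \cite[Sections 4 and 5]{Shi}, the maximal lattices in a given space form one genus. For an indefinite space, the class number of this genus is bounded in terms of the field alone. The values of $h$ on $\Lambda'$ lie in the inverse different $\theta^{-1}\calO$. Hence $\Lambda'\subset\theta^{-1}\Lambda^\#$ and $[\Lambda':\Lambda]\le4^mT^2$. We conclude by (\ref{eq:sub}).
\end{proof}

\begin{thebibliography}{99}
\bibitem{BMS} K. Balasubramanian, M. R. Murty and K. D. Shankhadhar, \emph{Finite order elements in the integral symplectic group}, arXiv:1702.01271.
\bibitem{Ban} Etsuko Bannai, \emph{Positive definite unimodular lattices with trivial automorphism groups}, Mem. Amer. Math. Soc. 85 (1990), no. 429.
\bibitem{Bus} C. M. Busch, \emph{Conjugacy classes of $p$-torsion in symplectic groups over $S$-integers}, arXiv:math/0509688.
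\bibitem{GMZ1} V. Gonz\'alez-Aguilera, J. M. Mu\~noz-Porras and A. G. Zamora, \emph{On the irreducible components of the singular locus of $\calA_g$}, J. Algebra 240 (2001).
\bibitem{GMZ2} V. Gonz\'alez-Aguilera, J. M. Mu\~noz-Porras and A. G. Zamora, \emph{On the $0$-dimensional irreducible components of the singular locus of $\calA_g$}, arXiv:math/0407087.
\bibitem{Got} E. Gottschling, \emph{\"Uber die Fixpunkte der Siegelschen Modulgruppe}, Math. Ann. 143 (1961).
\bibitem{HK} K. Hashimoto and H. Koseki, \emph{Class numbers of positive definite binary and ternary unimodular Hermitian forms}, Tohoku Math. J. 41 (1989).
\bibitem{JP} A. Jaikin-Zapirain and L. Pyber, \emph{Random generation of finite and profinite groups and group enumeration}, Ann. of Math. 173 (2011).
\bibitem{KLP} V. Kapovitch, N. Lebedeva and A. Petrunin, \emph{Lectures on Alexandrov spaces with curvature bounded below}, arXiv:2607.12842.
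\bibitem{Kir} M. Kirschmer, \emph{Finite symplectic matrix groups}, Exp. Math. 20 (2011).
\bibitem{LLS} J. C. Lagarias, H. W. Lenstra and C. P. Schnorr, \emph{Korkin--Zolotarev bases and successive minima of a lattice and its reciprocal lattice}, Combinatorica 10 (1990).
\bibitem{LT} M. Lipnowski and J. Tsimerman, \emph{How large is $A_g(\F_q)$?}, Duke Math. J. 167 (2018).
\bibitem{Oort} F. Oort, \emph{Singularities of coarse moduli schemes}, Lecture Notes in Math. 586, Springer, 1977.
\bibitem{PR} V. Platonov and A. Rapinchuk, \emph{Algebraic groups and number theory}, Academic Press, 1994.
\bibitem{Pyb} L. Pyber, \emph{Enumerating finite groups of given order}, Ann. of Math. 137 (1993).
\bibitem{Ser} J.-P. Serre, \emph{Galois cohomology}, Springer, 1997.
\bibitem{Shi} G. Shimura, \emph{Arithmetic of unitary groups}, Ann. of Math. 79 (1964).
\bibitem{SY} D. Sjerve and Q. Yang, \emph{Conjugacy classes of $p$-torsion in $\Sp_{p-1}(\Z)$}, J. Algebra 195 (1997).
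\bibitem{XYY} J. Xue, T.-C. Yang and C.-F. Yu, \emph{On superspecial abelian varieties over finite fields}, arXiv preprint, February 2016.
\end{thebibliography}

\end{document}
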